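\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\SCV}{\operatorname{SCV}}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\di}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{A Short Variational Proof for the Least Variable\\ Real-Spectrum Matrix-Exponential Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
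\maketitle

\begin{abstract}
Battagliola and Peralta expressed the least variance of a mean-one matrix-exponential distribution with at most $N$ poles, all real, as the smallest relative gap between the zeros of a Laguerre polynomial, and they described every minimizer. We give a short, self-contained proof of their theorem in full. The proof rests on one first-order condition, obtained by varying the rates of a minimizing density together with its coefficients. Combined with Rolle's theorem, this condition leaves room for only one pole. For a single pole, the same condition is the orthogonality relation that defines the Laguerre polynomial. No mixture representation, quadrature rule, or discrete variance inequality is needed. As a supplement, we deduce from a theorem of Schur that the minimizer is unique at every order.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Many quantities in applied probability become computable by linear algebra when a deterministic deadline is exchanged for a random one with a rational Laplace transform. Finite-horizon ruin probabilities \cite{asmussen2002} and American option prices \cite{carr1998} are standard examples. The accuracy of the exchange depends on the spread of the random deadline, and its cost depends on the number of poles of the transform.

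What is the least spread that $N$ poles allow? For phase-type laws with $N$ phases and mean one, Aldous and Shepp \cite{aldousshepp1987} showed that the variance is at least $1/N$, the value for the Erlang law. O'Cinneide \cite{ocinneide1991} observed that this bound fails for matrix-exponential (ME) laws. By an ME law we mean a law on $[0,\infty)$ with a strictly proper rational Laplace transform \cite[Ch.~4]{bladtnielsen2017}. Its \emph{order} is the number of poles, counted with multiplicity, and it is \emph{real-spectrum} when these poles are real. The quantity of interest here is
\begin{equation}\label{eq:problem}
\mathfrak v_N^{\mathrm R}=\inf\bigl\{\Var(U)\mid U\text{ has a real-spectrum ME law of mean one and order at most }N\bigr\}.
\end{equation}

After a numerical study by M\'esz\'aros and Telek \cite{meszarostelek2022}, Battagliola and Peralta \cite[Theorem~2.3]{bp2026} found $\mathfrak v_N^{\mathrm R}$ and all laws attaining it. Theirs is the only earlier proof that we know. It first writes an arbitrary density of the class as a positive mixture of single-pole densities, by means of an iterated splitting, a determinantal integral formula, and a confluent limit. It then discretizes the single-pole problem by Gauss--Laguerre quadrature and solves the discrete problem through a sharp variance inequality for zero-sum vectors. Finally, it follows the equality cases back through both stages.

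Our proof examines a minimizer instead of an arbitrary density, and this replaces both stages. Suppose that a minimizer $f$ has order $N$ and $k$ distinct poles. Moving its coefficients and its poles gives a space of perturbations of dimension $N+k$. Every perturbation that vanishes at the nonnegative zeros of $f$ must be orthogonal to a certain quadratic $q_f$. But $q_ff$ has at most $N+1$ real zeros, so for $k\geq2$ there is a perturbation with the same zeros and signs as $q_ff$ on $[0,\infty)$, and it cannot be orthogonal to $q_f$. Hence $k=1$. The orthogonality that remains identifies a Laguerre polynomial, two of whose zeros are the zeros of $q_f$.

The tools have precedents. Varying the exponents of an exponential sum and counting zeros in the resulting tangent space is standard in nonlinear approximation \cite{braess1986}. Coalescence of the optimal poles or exponents also occurs in the work of Borwein \cite{borwein1983} on rational approximation with real poles, and in that of Protasov and Jungers \cite{protasovjungers2014} on Markov--Bernstein inequalities, where an exponent is perturbed as well. We handle the nonnegativity constraint by adding a strictly feasible direction, a familiar device in constrained optimization. From \cite{bp2026} we take the statement to be proved and the convolution argument in Lemma~\ref{lem:order}, which we repeat. Perturbations that preserve the zeros of a density appear there too, but with the poles held fixed.

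Section~\ref{sec:results} fixes notation and states the theorem. Section~\ref{sec:existence} shows that minimizers exist and have order exactly $N$. Section~\ref{sec:reduction} derives the first-order condition and reduces the problem to one pole. Section~\ref{sec:optimizers} completes the proof and then settles uniqueness.

\section{Main results}\label{sec:results}

Let $\Pcal_d$ be the space of real polynomials of degree at most $d$. An \emph{exponential polynomial} is a function
\begin{equation}\label{eq:expansion}
f(t)=\sum_{i=1}^kP_i(t)\e^{-p_it},\qquad 0<p_1<\cdots<p_k,
\end{equation}
with $k\geq1$ and nonzero real polynomials $P_i$ of degrees $d_i$. Its \emph{rates} are the $p_i$, and its \emph{order} is $\sum_i(d_i+1)$. Let $\Ccal_N$ consist of the exponential polynomials of order at most $N$ that are nonnegative on $[0,\infty)$. By partial fractions, these are exactly the positive multiples of the real-spectrum ME densities of order at most $N$. Define the moments and the squared coefficient of variation by
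\[
\mu_r(f)=\int_0^\infty t^rf(t)\dd t,\qquad \SCV(f)=\frac{\mu_0(f)\mu_2(f)}{\mu_1(f)^2}-1.
\]
A \emph{rescaling} $f(t)\mapsto cf(\lambda t)$, with $c,\lambda>0$, preserves the order and the SCV, and exactly one rescaling of $f\in\Ccal_N$ is a probability density of mean one. Thus $\mathfrak v_N^{\mathrm R}=\inf_{f\in\Ccal_N}\SCV(f)$. We call any $f\in\Ccal_N$ attaining this infimum a \emph{minimizer}.

Write $N=2m+1+\alpha$ with an integer $m\geq0$ and $\alpha\in\{0,1\}$, and let $L=L_{m+2}^{(\alpha)}$ be the generalized Laguerre polynomial. We use two textbook facts about it \cite[Secs.~2.2, 3.3 and~5.1]{szego1975}. Up to a constant factor, $L$ is the only polynomial of degree $m+2$ such that
\begin{equation}\label{eq:orthogonality}
\int_0^\infty L(t)r(t)\,t^\alpha\e^{-t}\dd t=0\qquad\text{for all }r\in\Pcal_{m+1},
\end{equation}
and its zeros $x_1<\cdots<x_{m+2}$ are real, simple, and positive. For any two of these zeros $x<y$, put
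\begin{equation}\label{eq:candidate}
b_{x,y}(t)=\frac{L(t)}{(t-x)(t-y)},\qquad f_{x,y}(t)=t^\alpha\e^{-t}b_{x,y}(t)^2.
\end{equation}
Since $b_{x,y}$ is a polynomial of degree $m$, we have $f_{x,y}\in\Ccal_N$.

\begin{theorem}[Least variable laws; Battagliola and Peralta \cite{bp2026}]\label{thm:main}
For every $N=2m+1+\alpha\geq1$, the infimum in \eqref{eq:problem} is a minimum, and
\begin{equation}\label{eq:minimum}
\mathfrak v_N^{\mathrm R}=\min_{1\leq j\leq m+1}\frac{(x_{j+1}-x_j)^2}{4x_jx_{j+1}}.
\end{equation}
A mean-one law attains it if and only if its density is
\begin{equation}\label{eq:optimizer}
\kappa(u)=\frac{\lambda}{\mu_0(f_{x,y})}(\lambda u)^\alpha\e^{-\lambda u}b_{x,y}(\lambda u)^2,\quad u\geq0,\qquad\text{with }\lambda=\frac{2xy}{x+y},
\end{equation}
where $(x,y)=(x_j,x_{j+1})$ for an index $j$ attaining the minimum in \eqref{eq:minimum}. Moreover, when $N\geq2$,
\begin{equation}\label{eq:monotonicity}
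\mathfrak v_N^{\mathrm R}\leq\frac{\mathfrak v_{N-1}^{\mathrm R}}{1+\mathfrak v_{N-1}^{\mathrm R}}<\mathfrak v_{N-1}^{\mathrm R}.
\end{equation}
\end{theorem}

Whether two indices can tie in \eqref{eq:minimum} is left open in \cite[Remark~2.5]{bp2026}. The following supplement shows that they cannot. It relies on a theorem of Schur, which plays no part in the proof of Theorem~\ref{thm:main}.

\begin{corollary}[Uniqueness]\label{cor:uniqueness}
For every $N\geq1$, exactly one mean-one law attains $\mathfrak v_N^{\mathrm R}$.
\end{corollary}

\begin{remark}
Our argument bypasses the mixture representation \cite[Theorem~2.1]{bp2026} and does not reprove it. The bounds and asymptotics in \cite[Theorem~2.6]{bp2026}, including $\mathfrak v_N^{\mathrm R}\sim\pi^2/N^2$, are deduced there from \eqref{eq:minimum} by a separate study of Laguerre zeros. That deduction is unaffected, and we do not repeat it.
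\end{remark}

\section{Existence and order}\label{sec:existence}

Along a minimizing sequence, rates may merge or tend to zero or infinity. Laplace transforms treat these possibilities together.

\begin{lemma}\label{lem:existence}
For every $N\geq1$, the class $\Ccal_N$ contains a minimizer.
\end{lemma}

\begin{proof}
Take variables $U_j$ admissible in \eqref{eq:problem} with $\Var(U_j)\to\mathfrak v_N^{\mathrm R}$. Their second moments are bounded, so they are tight and uniformly integrable. Along a subsequence, they converge in law to a variable $U\geq0$ with $\E[U]=1$ and $\E[U^2]\leq1+\mathfrak v_N^{\mathrm R}$. Write the Laplace transform of $U_j$ as $\varphi_j=A_j/Q_j$, where $A_j\in\Pcal_{N-1}$ and
\[
Q_j(s)=\prod_{i=1}^N(\theta_{ij}s+1-\theta_{ij}),\qquad\theta_{ij}\in[0,1].
\]
Here a pole $-p$ corresponds to $\theta_{ij}=1/(1+p)$, and unused factors have $\theta_{ij}=0$. Along a further subsequence all the $\theta_{ij}$ converge, so $Q_j$ tends to a nonzero $Q\in\Pcal_N$ with all its zeros in $(-\infty,0]$.

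Let $\varphi$ be the Laplace transform of $U$. Then $A_j=Q_j\varphi_j\to Q\varphi$ pointwise on $(0,\infty)$, and interpolation at $N$ fixed points shows that this limit is a polynomial. Hence $\varphi$ is rational, with denominator dividing $Q$. Being bounded on $(0,\infty)$, it has no pole at zero and has a finite limit $a\geq0$ at infinity. By partial fractions and uniqueness of Laplace transforms, the law of $U$ is $a\delta_0+f(t)\dd t$ with $f\in\Ccal_N$; the case $f=0$ is excluded by $\E[U]=1$. Finally,
\[
\SCV(f)=(1-a)\E[U^2]-1\leq\mathfrak v_N^{\mathrm R}.\qedhere
\]
\end{proof}

An unused pole can always be spent on lowering the variance, as observed in \cite[Sec.~4.4]{bp2026}.

\begin{lemma}\label{lem:order}
The inequalities \eqref{eq:monotonicity} hold for $N\geq2$. For every $N\geq1$, each minimizer in $\Ccal_N$ has order exactly $N$.
\end{lemma}

\begin{proof}
There is nothing to prove for $N=1$. For $N\geq2$, let $X$ have mean one and attain $v=\mathfrak v_{N-1}^{\mathrm R}$. Since $X$ has a density, $v>0$. If $E$ is an independent mean-one exponential variable, then $(X+vE)/(1+v)$ has mean one and variance $v/(1+v)$. Its law is real-spectrum ME of order at most $N$, because Laplace transforms multiply. This proves \eqref{eq:monotonicity}, and the strict inequality rules out minimizers in $\Ccal_{N-1}$.
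\end{proof}

\section{Single-pole reduction}\label{sec:reduction}

The derivative of the SCV at $f\in\Ccal_N$ will be expressed through the quadratic
\begin{equation}\label{eq:quadratic}
q_f(t)=t^2-\frac{2\mu_2(f)}{\mu_1(f)}\,t+\frac{\mu_2(f)}{\mu_0(f)}.
\end{equation}
Since $\mu_0(f)\mu_2(f)>\mu_1(f)^2$, it has two distinct positive zeros $x<y$. Reading off their sum and product gives
\begin{equation}\label{eq:roots}
\frac{\mu_1(f)}{\mu_0(f)}=\frac{2xy}{x+y},\qquad\SCV(f)=\frac{(x+y)^2}{4xy}-1=\frac{(y-x)^2}{4xy}.
\end{equation}

\subsection{First variation}

Fix a minimizer $f\in\Ccal_N$, written as in \eqref{eq:expansion}. Differentiation with respect to a rate raises the degree of the corresponding polynomial by one. The natural space of perturbations is therefore
\[
\Wcal_f=\Bigl\{\sum_{i=1}^kH_i(t)\e^{-p_it}\Bigm|H_i\in\Pcal_{d_i+1}\Bigr\},
\]
which has dimension $N+k$ by Lemma~\ref{lem:order}.

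\begin{lemma}\label{lem:variation}
If $h\in\Wcal_f$ satisfies $h(\zeta)=0$ at every zero $\zeta\geq0$ of $f$, then
\begin{equation}\label{eq:stationarity}
\int_0^\infty q_f(t)h(t)\dd t=0.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that $\int_0^\infty q_fg\dd t\geq0$ whenever $g\in\Wcal_f$ is strictly positive at every nonnegative zero of $f$. Indeed, we may then take $g=\pm h+\delta\e^{-p_1t}$ and let $\delta\downarrow0$.

Given such a $g=\sum_iH_i\e^{-p_it}$, write $H_i=c_itP_i+R_i$ with $c_i$ real and $R_i\in\Pcal_{d_i}$. This is possible because $P_i$ has degree exactly $d_i$. The functions
\[
f_\eps(t)=\sum_{i=1}^k\bigl(P_i(t)+\eps R_i(t)\bigr)\e^{-(p_i-\eps c_i)t}
\]
satisfy $f_0=f$ and $\partial_\eps f_\eps|_{\eps=0}=g$, and for small $\eps$ they are exponential polynomials of order $N$. We check that they are positive on $[0,\infty)$ for small $\eps>0$.

As $t\to\infty$ and $\eps\to0$ jointly, $t^{-d_1}\e^{(p_1-\eps c_1)t}f_\eps(t)$ tends to the leading coefficient of $P_1$, which is positive because $f\geq0$. Hence there is a $T$ such that $f_\eps>0$ on $[T,\infty)$ for all small $\eps$. Next, the relatively open sets $\{t\in[0,T]\mid Kf(t)+g(t)>0\}$ increase with $K>0$, and they cover $[0,T]$ by the assumption on $g$. By compactness, $Kf+g\geq\eta$ on $[0,T]$ for some $K,\eta>0$. For $0<\eps\leq1/K$ we obtain, uniformly on $[0,T]$,
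\[
f_\eps=f+\eps g+O(\eps^2)\geq\eps(Kf+g)+O(\eps^2)\geq\eps\eta+O(\eps^2).
\]
Thus $f_\eps\in\Ccal_N$ for all small $\eps>0$.

Exponential decay allows us to differentiate the moments of $f_\eps$ under the integral sign, and minimality of $f$ yields
\[
0\leq\frac{\di}{\di\eps}\log\bigl(1+\SCV(f_\eps)\bigr)\Big|_{\eps=0}
=\frac{\mu_0(g)}{\mu_0(f)}-\frac{2\mu_1(g)}{\mu_1(f)}+\frac{\mu_2(g)}{\mu_2(f)}
=\frac1{\mu_2(f)}\int_0^\infty q_fg\dd t.\qedhere
\]
\end{proof}

\subsection{Counting zeros}

To apply \eqref{eq:stationarity}, we need a perturbation whose sign is known. The classical bound on the zeros of an exponential polynomial \cite[Ch.~I]{karlinstudden1966} supplies one. In this subsection, zeros are counted with multiplicity.

\begin{lemma}\label{lem:zeros}
An exponential polynomial of order $n$ has at most $n-1$ real zeros.
\end{lemma}

\begin{proof}
This is clear for $n=1$. If $g$ has order $n\geq2$ and $p$ is one of its rates, then $\e^{-pt}(\e^{pt}g)'$ has order $n-1$. By Rolle's theorem it has at most one real zero fewer than $g$, so the claim follows by induction.
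\end{proof}

\begin{proposition}\label{prop:single-pole}
Every minimizer in $\Ccal_N$ has the form $f(t)=t^\alpha\e^{-pt}b(t)^2$, where $p>0$ and $b$ is a real polynomial of degree $m$.
\end{proposition}

\begin{proof}
Let $M$ be the number of zeros of $f$ in $[0,\infty)$, so that $q_ff$ has $M+2$ zeros there. Suppose that $M+2\leq N+k-1$. Require $h\in\Wcal_f$ to vanish at these $M+2$ zeros, and also to vanish at $t=-1$ to order $N+k-1-(M+2)$. These are $N+k-1$ homogeneous linear conditions on a space of dimension $N+k$, so they have a solution $h\neq0$.

The order of $h$ is at most $N+k$. By Lemma~\ref{lem:zeros}, its real zeros are therefore exactly the prescribed ones, with exactly the prescribed multiplicities. Consequently $h/(q_ff)$ extends to a continuous function without zeros on $[0,\infty)$, and
\[
q_fh=q_f^2f\cdot\frac{h}{q_ff}
\]
has a constant strict sign there, except at finitely many points. This contradicts Lemma~\ref{lem:variation}.

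Hence $M\geq N+k-2$. Since $M\leq N-1$ by Lemma~\ref{lem:zeros}, we conclude that $k=1$ and $M=N-1$. So $f=P_1\e^{-p_1t}$, where $P_1$ has degree $N-1=2m+\alpha$ and all its zeros lie in $[0,\infty)$. As $P_1\geq0$ on this half-line, its leading coefficient is positive and its positive zeros have even multiplicity. The multiplicity at the origin then has the parity of $\alpha$, which gives $P_1=t^\alpha b^2$.
\end{proof}

\section{Identifying the optimizers}\label{sec:optimizers}

\subsection{Laguerre orthogonality}

A second application of Lemma~\ref{lem:variation} will show that every minimizer is a rescaling of one of the functions \eqref{eq:candidate}. We first compute their means and SCVs. These values were found by quadrature in \cite[Lemma~3.3]{bp2026}; here one integration by parts is enough.

\begin{lemma}\label{lem:candidates}
Let $x<y$ be zeros of $L$ and let $f=f_{x,y}$. Then $q_f(t)=(t-x)(t-y)$, so \eqref{eq:roots} holds with these $x$ and $y$.
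\end{lemma}

\begin{proof}
Put $q(t)=(t-x)(t-y)$ and $b=b_{x,y}$, so that $qb=L$. We have
\[
qf=t^\alpha\e^{-t}L\,b,\qquad tqf'=t^\alpha\e^{-t}L\,\bigl((\alpha-t)b+2tb'\bigr).
\]
In each expression the last factor lies in $\Pcal_{m+1}$, so both integrate to zero by \eqref{eq:orthogonality}. Integrating the second by parts gives $\int_0^\infty(q+tq')f\dd t=0$, and hence $\int_0^\infty tq'f\dd t=0$. With $\mu_r=\mu_r(f)$, the vanishing of the integrals of $qf$ and $tq'f$ reads
\[
\mu_2-(x+y)\mu_1+xy\mu_0=0,\qquad2\mu_2-(x+y)\mu_1=0.
\]
Thus $x+y=2\mu_2/\mu_1$ and $xy=\mu_2/\mu_0$, which says that $q=q_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:existence} and~\ref{lem:order} give attainment and \eqref{eq:monotonicity}. Let $f$ be any minimizer. By Proposition~\ref{prop:single-pole}, after rescaling we may assume that $f=t^\alpha\e^{-t}b^2$ with $\deg b=m$. Then $\Wcal_f=\e^{-t}\Pcal_N$. For each $r\in\Pcal_{m+1}$, the polynomial $t^\alpha br$ has degree at most $\alpha+2m+1=N$. So $h=t^\alpha\e^{-t}br$ belongs to $\Wcal_f$, and it vanishes wherever $f$ does. Lemma~\ref{lem:variation} gives
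\[
\int_0^\infty q_f(t)b(t)\,r(t)\,t^\alpha\e^{-t}\dd t=0\qquad\text{for all }r\in\Pcal_{m+1}.
\]
Since $q_fb$ has degree $m+2$, it is a constant multiple of $L$ by \eqref{eq:orthogonality}. The zeros $x<y$ of $q_f$ are therefore zeros of $L$, and $f$ is a positive multiple of $f_{x,y}$.

Conversely, for every pair of zeros $x<y$ of $L$, the function $f_{x,y}$ lies in $\Ccal_N$, and Lemma~\ref{lem:candidates} gives
\[
\SCV(f_{x,y})=\frac{(y-x)^2}{4xy}=\frac14\Bigl(\frac yx+\frac xy-2\Bigr).
\]
As a minimizer exists, $\mathfrak v_N^{\mathrm R}$ is the least of these finitely many values, and the minimizers are precisely the rescalings of those $f_{x,y}$ that attain it. The value is strictly increasing in $y/x>1$, so only adjacent zeros can attain it. This proves \eqref{eq:minimum}. By Lemma~\ref{lem:candidates} again, the density $f_{x,y}/\mu_0(f_{x,y})$ has mean $2xy/(x+y)$, and its mean-one rescaling is \eqref{eq:optimizer}.
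\end{proof}

\subsection{Uniqueness}

A tie in \eqref{eq:minimum} would be an algebraic relation among the zeros of $L$, a polynomial with rational coefficients. Schur \cite{schur1930,schur1931} proved that, for $\alpha\in\{0,1\}$ and every $n\geq1$, the Galois group of $L_n^{(\alpha)}$ over $\mathbb Q$ contains all even permutations of its $n$ zeros. This much symmetry excludes a tie.

\begin{proof}[Proof of Corollary~\ref{cor:uniqueness}]
Put $n=m+2$. By Theorem~\ref{thm:main}, it suffices to show that the ratios $x_{j+1}/x_j$ are distinct. Suppose that $x_{i+1}/x_i=x_{j+1}/x_j$ with $i<j$, so that $n\geq3$. By Schur's theorem, this relation remains true after any even permutation of the zeros. If $n=3$, it reads $x_2^2=x_1x_3$, and a cyclic permutation gives $x_3^2=x_1x_2$, which is false. If $n\geq4$, some even permutation sends $(x_i,x_{i+1})$ to $(x_1,x_n)$. It sends $(x_j,x_{j+1})$ to a different ordered pair with the same ratio $x_n/x_1$. This is impossible, since only the pair of extreme zeros has that ratio.
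\end{proof}

\end{document}
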